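\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem*{introtheorem}{Theorem~\ref{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}[lemma]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\circledcirc}

\title{Formality transmission with a single isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
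Emprin's formality transmission theorem deduces the gauge formality of an
algebra over a properad or a colored operad from the vanishing of the image of
its Kaledin class under a suitable filtered chain map. We give a short,
self-contained proof of it in its full generality. A linear induction, during
which the algebra structure never changes, produces a primitive of the Kaledin
cycle. One explicit recursion then turns this primitive into the formality
isotopy. The completeness of Kaledin classes, on which the original proof
depends, is recovered as a corollary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A differential graded (dg) algebra over a commutative ring $R$ is
\emph{formal} when a zig-zag of quasi-isomorphisms joins it to its homology.
Homotopy transfer relates this property to a series of operations on the
homology,
\[
\varphi=\varphi^{(1)}+\varphi^{(2)}+\varphi^{(3)}+\cdots ,
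\]
whose first term is the induced structure. The algebra is \emph{gauge formal}
when an $\infty$-isotopy removes all the other terms, and \emph{gauge
$n$-formal} when one removes those of weights $2,\dots,n+1$. Obstructions to
these properties are given by the Kaledin class $K_\varphi$ and its truncations
$K^n_\varphi$, see \cite{Kal07,Lun10,MeR19,Emp24,Emp25}. Emprin \cite{Emp26}
showed that they can be tested after applying a filtered chain map, and derived
from this the criteria of formality by domination, puncturing, descent and
purity, among others. This article gives a simpler proof of her theorem.

\medskip

\paragraph{\bf Hypotheses}
We fix a reduced weight-graded dg coproperad or colored dg cooperad $\cC$ over
$R$, and an $\Omega\cC$-algebra $A$ with a transferred structure $\varphi$ on
$H(A)$. We write $\g^\varphi$ for the convolution algebra of $H(A)$ with the
differential $d^\varphi=d+[\varphi,-]$. The weight filtration is denoted by
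$\F$ and its spectral sequence by $E_r^{p,q}$, with $p$ the weight and $q$ the
total degree.

\begin{introtheorem}[Formality transmission, {\cite[Theorem~2.20]{Emp26}}]
Let $f\colon\g^\varphi\to(\h,d')$ be a filtered chain map to a weight-graded
complex, inducing maps
$\theta_k\colon E_k^{k,-1}(\g^\varphi)\to E_k^{k,-1}(\h)$.
\begin{enumerate}
\item Suppose that $R$ is a $\mathbb Q$-algebra, that $f_*(K_\varphi)=0$, and
that all the $\theta_k$ with $k\geqslant2$ are injective. Then $A$ is gauge
formal.
\item Suppose that $n\geqslant1$, that $n!\in R^\times$, that
$f_*(K^n_\varphi)=0$, and that $\theta_2,\dots,\theta_{n+1}$ are injective. Then
$A$ is gauge $n$-formal.
\end{enumerate}
\end{introtheorem}

\paragraph{\bf The proof}
Let $N$ multiply the component of weight $p$ by $p$, and set
$\kappa=(N-1)\varphi$. We solve two equations, exactly in case (1) and up to
finite order in case (2):
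\[
d^\varphi\lambda=\kappa ,\qquad\text{then}\qquad Ng=g\rhd\lambda .
\]
The first is linear, and the injectivity of $\theta_k$ solves it in weight $k$.
The second is an explicit recursion for an $\infty$-isotopy $g$. Together they
say that $g\cdot\varphi$ is fixed by an infinitesimal rescaling of the weights.
Hence $g\cdot\varphi$ is concentrated in weight one.

\medskip

\paragraph{\bf Earlier proofs}
The proof in \cite{Emp26} starts from the obstruction theory of
\cite{Emp24,Emp25}. It considers the first nonzero truncated class, brings
$\varphi$ to a partial normal form, and carries the class, the map $f$ and the
spectral sequence along. This requires:
\begin{enumerate}
\item[(i)] the completeness of Kaledin classes, which is itself proved by
changing the structure once in each weight;
\item[(ii)] the adjoint isomorphism between the twisted complexes of isotopic
structures, and the computation of the pages $E_k$ for a partial normal form;
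\item[(iii)] the invariance of Kaledin classes under this isomorphism;
\item[(iv)] in case (1), the graph exponential, which identifies gauges with
$\infty$-isotopies;
\item[(v)] in case (1), the passage from the truncated classes to the full
class.
\end{enumerate}
Since we change the structure only once, and directly by an $\infty$-isotopy,
(ii), (iii) and (iv) disappear. Item (i) is replaced by
Proposition~\ref{integration} and item (v) by Lemma~\ref{raising}, each proved in
a few lines. We take for granted only the structure needed to state the
theorem, namely the coproperad axioms and the twisted convolution dg Lie algebra.

The closest other argument is that of Manetti and Rossetti
\cite[Section~3]{MR26}, for split injections of dg Lie algebras over a field of
characteristic zero. They use injectivity on each page to kill the successive
differentials of the Euler class. The induction in Theorem~\ref{primitive} is a
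chain-level form of theirs. They then invoke Manetti's criterion
\cite[Theorem~3.3]{Man15}, which plays the role of (i) and (v) and also rests on
successive changes of structure.

\medskip

\paragraph{\bf Origin of the ideas}
Emprin points out, as a heuristic, that a primitive of the Kaledin cycle
describes a gauge flow \cite[Section~1.2]{Emp24}. Our second equation integrates
that flow. It can also be read as the linearization of an Euler-like vector
field. This is the idea of Seidel's formality criterion, proved in
\cite[Section~2]{AS16} by an infinite composition of formal diffeomorphisms. For
characters of graded Hopf algebras, the same recursion inverts the Dynkin
operator \cite{EGP07}. Lemma~\ref{raising} adapts the classical eigenvalue
argument for the degeneration of a spectral sequence. Our contribution is to
combine these ideas so that no intermediate structure has to be constructed.

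\medskip

\paragraph{\bf Outline of the paper}
\begin{itemize}
\item[$\centerdot$] Section~\ref{sec1} solves the first equation, in any
weight-graded dg Lie-admissible algebra.
\item[$\centerdot$] Section~\ref{sec2} solves the second equation and proves the
theorem.
\item[$\centerdot$] Section~\ref{sec3} deduces the Kaledin criterion.
\end{itemize}

\medskip

\paragraph{\bf Conventions}
Degrees are homological and signs follow the Koszul rule. To treat both cases at
once, we allow $n=\infty$. Then $\F^\infty=0$, $\hbar^\infty=0$ and
$K_\varphi^\infty=K_\varphi$, the condition $n!\in R^\times$ means that $R$ is a
$\mathbb Q$-algebra, and gauge $n$-formal means gauge formal. All other indices
are finite.

\section{Transmission of primitives}\label{sec1}

This section is linear algebra. We restate the hypothesis on the Kaledin class
without a formal parameter in Section~\ref{sec11}, and construct a primitive of
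$\kappa$ in Section~\ref{sec12}.

\begin{assumption}\label{linear setting}
Let $\g=\prod_{p\geqslant1}\g^{(p)}$ be a weight-graded dg Lie-admissible algebra
over $R$. Thus $\g$ has a product $\star$ which adds weights and whose graded
commutator $[-,-]$ is a Lie bracket, and its differential $d$ is a derivation
raising weight by one. Let $\varphi\in\g_{-1}$ satisfy the Maurer--Cartan
equation
\[
d\varphi+\varphi\star\varphi=0 ,
\]
and suppose that $\g^\varphi=(\g,d^\varphi)$ is a complex, which is automatic if
$2\in R^\times$. Let $\h=\prod_p\h^{(p)}$ be a weight-graded complex. As in
\cite[Section~1.3]{Emp26}, this means that its differential $d'$ strictly
increases the filtration $\F^k\h=\prod_{p\geqslant k}\h^{(p)}$. Let
$f\colon\g^\varphi\to\h$ be a filtered chain map. We write
$f=\sum_{r\geqslant0}f^{(r)}$ and $d'=\sum_{r\geqslant1}d'^{(r)}$, where the
terms of index $r$ raise weight by $r$.
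\end{assumption}

\subsection{The Kaledin cycle}\label{sec11}

The operator $Nx=\sum_p p\,x^{(p)}$ is a derivation of $\star$, and $Nd=d(N+1)$.

\begin{definition}[Kaledin cycle and Kaledin classes]
The \emph{Kaledin cycle} of $\varphi$ is
\[
\kappa:=(N-1)\varphi=\varphi^{(2)}+2\varphi^{(3)}+\cdots\in\F^2\g_{-1}.
\]
It is a cycle because $d^\varphi\kappa=(N-2)(d\varphi+\varphi\star\varphi)=0$.
Set $\Phi=\sum_p\varphi^{(p)}\hbar^{p-1}$. For $1\leqslant n\leqslant\infty$, the
\emph{Kaledin class} $K^n_\varphi$ is the homology class of
\[
\partial_\hbar\Phi=\sum_{p\geqslant2}\kappa^{(p)}\hbar^{p-2}
\quad\text{in}\quad\bigl(\g[\![\hbar]\!]/(\hbar^n),\ d+[\Phi,-]\bigr).
\]
The map $f_*$ is induced by the chain map $\sum_r f^{(r)}\hbar^r$ from this
complex to $\h[\![\hbar]\!]/(\hbar^n)$, equipped with the differential
$\sum_r d'^{(r)}\hbar^{r-1}$.
\end{definition}

The following comparison of coefficients also occurs in the proof of
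\cite[Theorem~1.13]{Emp26}.

\begin{lemma}\label{no hbar}
If $f_*(K^n_\varphi)=0$, then $f(\kappa)\in d'\F^1\h+\F^{n+2}\h$.
\end{lemma}

\begin{proof}
Let $\sum_i\nu_i\hbar^i$ be a primitive of the image of $\partial_\hbar\Phi$, and
set $y=\sum_i\nu_i^{(i+1)}\in\F^1\h$. For $2\leqslant k\leqslant n+1$, the
weight $k$ part of the coefficient of $\hbar^{k-2}$ gives
\[
\sum_{r+p=k}f^{(r)}\kappa^{(p)}=\sum_{r+i+1=k}d'^{(r)}\nu_i^{(i+1)} .
\]
So $f(\kappa)$ and $d'y$ agree in these weights, and both lie in $\F^2\h$.
\end{proof}

\subsection{Construction of a primitive}\label{sec12}

The spectral sequence of a filtered complex $(V,\partial)$ is given by
\[
Z_r^p=\{x\in\F^pV:\partial x\in\F^{p+r}V\},\qquad
E_r^p=Z_r^p\big/\bigl(Z_{r-1}^{p+1}+\partial Z_{r-1}^{p-r+1}\bigr).
\]
Taking $p=r=k$, we get for every \emph{cycle} $z\in\F^kV$:
\begin{equation}\label{page}
[z]=0\ \text{ in }E_k^k\quad\Longleftrightarrow\quad
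z\in\partial\F^1V+\F^{k+1}V .
\end{equation}
Indeed, if $z=\partial y+w$ with $y\in\F^1V$ and $w\in\F^{k+1}V$, then
$\partial y\in\F^kV$ and $\partial w=0$, so that $y\in Z^1_{k-1}$ and
$w\in Z^{k+1}_{k-1}$. The other implication is clear.

The next lemma is needed only for convergence when $n=\infty$.

\begin{lemma}[Raising the weight]\label{raising}
Let $R$ be a $\mathbb Q$-algebra, let $k\geqslant2$, and let $\lambda\in\g_0$ be
such that $z:=\kappa-d^\varphi\lambda$ lies in $\F^k\g$. If the congruence
$d^\varphi\mu\equiv z\pmod{\F^{k+1}}$ has a solution $\mu\in\g_0$, then it has
one in $\F^{k-1}\g_0$.
\end{lemma}

\begin{proof}
Set $L=N+[\lambda,-]$, so that $(L-j)\F^j\g\subset\F^{j+1}\g$ for all $j$. Adding
the two Leibniz rules
\[
d^\varphi N\mu=(N-1)d^\varphi\mu-[\kappa,\mu],\qquad
d^\varphi[\lambda,\mu]=[\lambda,d^\varphi\mu]+[d^\varphi\lambda,\mu]
\]
gives $d^\varphi L\mu=(L-1)d^\varphi\mu-[z,\mu]$. If $\mu\in\F^j\g_0$ is a
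solution and $1\leqslant j<k-1$, it follows that
\[
d^\varphi(L-j)\mu\equiv(k-1-j)\,z\pmod{\F^{k+1}} .
\]
Thus $(L-j)\mu/(k-1-j)$ is a solution in $\F^{j+1}\g_0$. Apply this for
$j=1,\dots,k-2$.
\end{proof}

\begin{theorem}[Transmission of primitives]\label{primitive}
Let $1\leqslant n\leqslant\infty$, with $R$ a $\mathbb Q$-algebra if $n=\infty$.
Suppose that, for $2\leqslant k\leqslant n+1$, the map $\theta_k=E_k^{k,-1}(f)$
is injective and $f(\kappa)\in d'\F^1\h+\F^{k+1}\h$. Then there is
$\lambda\in\g_0$ with $\kappa\equiv d^\varphi\lambda\pmod{\F^{n+2}}$.
\end{theorem}

\begin{proof}
We construct $\lambda_k\in\g_0$ such that the cycle
$z_k=\kappa-d^\varphi\lambda_k$ lies in $\F^k\g$, starting with $\lambda_2=0$.
Suppose that $\lambda_k$ is given, with $k\leqslant n+1$. Since $\g=\F^1\g$,
\[
f(z_k)=f(\kappa)-d'f(\lambda_k)\in d'\F^1\h+\F^{k+1}\h .
\]
By \eqref{page}, $\theta_k[z_k]=0$, and so $[z_k]=0$. By \eqref{page} again,
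there is $\mu_k\in\g_0$ with $z_k\equiv d^\varphi\mu_k\pmod{\F^{k+1}}$. Set
$\lambda_{k+1}=\lambda_k+\mu_k$.

If $n$ is finite, take $\lambda=\lambda_{n+2}$. If $n=\infty$, use
Lemma~\ref{raising} to choose each $\mu_k$ in $\F^{k-1}\g_0$. Then
$\lambda=\sum_k\mu_k$ converges, and $\kappa-d^\varphi\lambda=\lim z_k=0$.
\end{proof}

\section{Formality transmission}\label{sec2}

We now turn to algebraic structures. Section~\ref{sec21} derives the rules for
transporting a structure from the definitions, Section~\ref{sec22} integrates a
primitive of $\kappa$, and Section~\ref{sec23} concludes.

\begin{assumption}\label{setting}
Let $R$ be any commutative ring and let
$\cC=\mathrm I\oplus\cC^{(1)}\oplus\cC^{(2)}\oplus\cdots$ be a reduced
weight-graded dg coproperad. Its decomposition map
$\Delta\colon\cC\to\cC\boxtimes\cC$ along connected two-level graphs preserves
the total weight, and its differential lowers weight by one. We also allow a
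cooperad, symmetric or not, possibly colored by a groupoid. The graphs are then
trees, and all maps respect colors. Nothing else changes below.
\end{assumption}

\subsection{Properadic calculus}\label{sec21}

We follow the definitions of \cite{MV09,HLV21}. Let $H$ be a graded $R$-module.
Its \emph{convolution algebra} is the weight-graded dg Lie-admissible algebra
\[
\g=\prod_{p\geqslant1}\Hom_{\mathbb S}\bigl(\cC^{(p)},\End_H\bigr),\qquad
dx=-(-1)^{|x|}\,x\circ d_{\cC}.
\]
The product $x\star y$ keeps the terms of $\Delta$ with one nontrivial vertex on
each level, applies $x$ to the lower one and $y$ to the upper one, and composes.
The Maurer--Cartan elements of $\g$ are the $\Omega\cC$-algebra structures on
$H$.

Let $1\colon\cC\to\mathrm I\to\End_H$ be the counit followed by the unit, so that
$d1=0$. On the set $G=1+\g_0$, consider the product
\[
g\cc h\colon\ \cC\xrightarrow{\ \Delta\ }\cC\boxtimes\cC
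\xrightarrow{\ g\boxtimes h\ }\End_H\boxtimes\End_H\longrightarrow\End_H .
\]
As the convolution of a comonoid with a monoid, it is associative with unit $1$.
Its component of weight $p\geqslant1$ is $g^{(p)}+h^{(p)}$ plus terms involving
only lower components, so $G$ is a group.

The operation $x\lhd g$ applies $x$ at one lower vertex, $1$ at the other lower
vertices and $g$ at all the upper vertices. The operation $g\rhd x$ is defined by
exchanging the levels. Both are linear in $x$ and add the weights of the labels,
and
\begin{equation}\label{expansion}
x\lhd(1+y)=x+x\star y+\cdots,\qquad (1+y)\rhd x=x+y\star x+\cdots,
\end{equation}
where the omitted terms have at least two vertices labeled by $y$.

We may extend scalars to a finite free graded-commutative $R$-algebra $S$, by
replacing $\End_H$ with the properad $S\otimes\End_H$. If $\xi\in S$ has degree
$-|x|$ and $\xi^2=0$, the definitions give
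\begin{equation}\label{linearization}
(1+\xi x)\cc g=g+\xi\,(x\lhd g),\qquad g\cc(1+\xi x)=g+\xi\,(g\rhd x).
\end{equation}
We write $R[\eps]$ for the dual numbers, with $|\eps|=0$ and $\eps^2=0$.

\begin{definition}[$\infty$-isotopy and rescaling]
An element $g\in G$ is an \emph{$\infty$-isotopy} from a structure $\varphi$ to a
structure $\psi$ if
\begin{equation}\label{isotopy}
g\rhd\varphi-\psi\lhd g=dg .
\end{equation}
The \emph{rescalings} of $g\in G$ and $\varphi\in\g_{-1}$ by a scalar $s$ of
degree zero are
\[
g_s=\sum_{p\geqslant0}s^p\,g^{(p)},\qquad
\varphi_s=\sum_{p\geqslant1}s^{p-1}\varphi^{(p)} .
\]
\end{definition}

The following rules are standard, compare \cite[Section~2]{Emp25}. We prove them
so that their validity over every ring can be checked here.

\begin{lemma}[Transport of structure]\label{transport}
Work over $R$ or over $R[\eps]$. For $g\in G$ and $\varphi\in\g_{-1}$,
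Equation~\eqref{isotopy} has a unique solution $\psi\in\g_{-1}$, denoted by
$g\cdot\varphi$.
\begin{enumerate}
\item[(a)] We have $(g\cdot\varphi)^{(1)}=\varphi^{(1)}$. Modulo $\F^{p+1}$, the
element $g\cdot\varphi$ depends only on $\varphi$ modulo $\F^{p+1}$ and on $g$
modulo $\F^p$.
\item[(b)] We have $(g\cdot\varphi)_s=g_s\cdot\varphi_s$.
\item[(c)] For $\lambda\in\g_0$, we have
$(1+\eps\lambda)\cdot\varphi=\varphi-\eps\,d^\varphi\lambda$.
\item[(d)] This is an action of $G$, and it preserves the Maurer--Cartan
equation.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{expansion}, the weight $p$ part of \eqref{isotopy} expresses
$\psi^{(p)}-\varphi^{(p)}$ in terms of components of $g$, $\varphi$ and $\psi$ of
weight less than $p$, and the expression is zero for $p=1$. This gives existence,
uniqueness and (a). Multiplying the weight $p$ part by $s^{p-1}$ gives (b). For
$g=1+\eps\lambda$, the equation reads
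$\varphi+\eps\,\lambda\star\varphi-\psi-\eps\,\psi\star\lambda=\eps\,d\lambda$,
which gives (c).

For (d), adjoin two exterior variables $\eta,\eta'$ of degree one, and let $G'$
be the resulting group. Let $\xi\in\{\eta,\eta',\eta+\eta'\}$, so that $\xi^2=0$.
Since $\Delta$ is a chain map, $\sigma_\xi(u)=u+\xi\,du$ is an automorphism of
$G'$. Since $d^2=0$, we have $\sigma_\eta\sigma_{\eta'}=\sigma_{\eta+\eta'}$. By
\eqref{linearization}, Equation~\eqref{isotopy} is equivalent to
\begin{equation}\label{conjugation}
g\cc(1+\xi\varphi)=(1+\xi\psi)\cc\sigma_\xi(g).
\end{equation}
In the group $G'\rtimes\mathrm{Aut}(G')$, set
$T_\xi(\varphi)=(1+\xi\varphi)\,\sigma_\xi$. This element determines $\varphi$,
and \eqref{conjugation} says that
$T_\xi(g\cdot\varphi)=g\,T_\xi(\varphi)\,g^{-1}$. So we have an action. Finally,
\[
(1+\eta\varphi)\cc\sigma_\eta(1+\eta'\varphi)
=1+(\eta+\eta')\varphi-\eta\eta'\,(d\varphi+\varphi\star\varphi).
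\]
The Maurer--Cartan equation is therefore the relation
$T_\eta(\varphi)\,T_{\eta'}(\varphi)=T_{\eta+\eta'}(\varphi)$, which conjugation
preserves.
\end{proof}

\subsection{Integration of a primitive}\label{sec22}

The Kaledin cycle is the derivative of the rescaling: for $s=1+\eps$, we have
\[
\varphi_s=\varphi+\eps\kappa\qquad\text{and}\qquad g_s=g+\eps Ng .
\]

\begin{proposition}[The formality isotopy]\label{integration}
Let $1\leqslant n\leqslant\infty$ with $n!\in R^\times$. Let $\varphi$ be an
$\Omega\cC$-algebra structure on $H$, and let $\lambda\in\g_0$ satisfy
$\kappa\equiv d^\varphi\lambda\pmod{\F^{n+2}}$. Define $g\in G$ by
\begin{equation}\label{recursion}
g^{(0)}=1,\qquad
g^{(p)}=\tfrac1p\,(g\rhd\lambda)^{(p)}\quad(1\leqslant p\leqslant n),\qquad
g^{(p)}=0\quad(p>n).
\end{equation}
Then $g\cdot\varphi\equiv\varphi^{(1)}\pmod{\F^{n+2}}$.
\end{proposition}

\begin{proof}
As $\lambda$ has positive weight, $(g\rhd\lambda)^{(p)}$ involves only the
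$g^{(j)}$ with $j<p$, so $g$ is well defined. Set $s=1+\eps$ and
$u=1+\eps\lambda$. By \eqref{linearization} and Lemma~\ref{transport}\,(c), the
conditions on $g$ and on $\lambda$ give respectively
\[
g_s\equiv g\cc u\pmod{\F^{n+1}},\qquad
u\cdot\varphi_s=\varphi+\eps(\kappa-d^\varphi\lambda)\equiv\varphi
\pmod{\F^{n+2}} .
\]
By Lemma~\ref{transport}\,(a), (b) and (d), the structure $\psi=g\cdot\varphi$
thus satisfies
\[
\psi_s=g_s\cdot\varphi_s\equiv g\cdot(u\cdot\varphi_s)\equiv g\cdot\varphi=\psi
\pmod{\F^{n+2}} .
\]
The coefficient of $\eps$ gives $(p-1)\psi^{(p)}=0$ for
$2\leqslant p\leqslant n+1$, and each $p-1$ is a unit.
\end{proof}

\begin{remark}
For a cooperad, $(1+y)\rhd\lambda=\lambda+y\star\lambda$, and \eqref{recursion}
has the closed solution
\[
g=1+\sum_{r\geqslant1}\ \sum_{p_1+\dots+p_r\leqslant n}
\frac{\bigl(\cdots(\lambda^{(p_1)}\star\lambda^{(p_2)})\star\cdots\bigr)
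\star\lambda^{(p_r)}}{p_1(p_1+p_2)\cdots(p_1+\dots+p_r)} .
\]
The coefficients are those of the inverse of the Dynkin operator in
\cite{EGP07}.
\end{remark}

\subsection{The transmission theorem}\label{sec23}

Equation~\eqref{isotopy}, with $d$ including the internal differentials, also
defines the \emph{$\infty$-morphisms} $\cC\to\End^A_B$ between two
$\Omega\cC$-algebras. Its form \eqref{conjugation} shows that they are closed
under $\cc$. An \emph{$\infty$-quasi-isomorphism} is one whose weight zero
component is a quasi-isomorphism.

\begin{definition}[Gauge formality]
A \emph{transferred structure} of an $\Omega\cC$-algebra $A$ is a structure
$\varphi$ on $H=H(A)$, with $\varphi^{(1)}$ the induced structure, together with
$\infty$-quasi-isomorphisms $i_\infty\colon(H,\varphi)\rightsquigarrow A$ and
$p_\infty\colon A\rightsquigarrow(H,\varphi)$. The algebra $A$ is \emph{gauge
$n$-formal} if it has an $\infty$-quasi-isomorphism to an $\Omega\cC$-algebra
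$(H,\psi)$ with $\psi\equiv\varphi^{(1)}\pmod{\F^{n+2}}$.
\end{definition}

\begin{theorem}[Formality transmission]\label{main}
Let $1\leqslant n\leqslant\infty$ with $n!\in R^\times$. Let $A$ be an
$\Omega\cC$-algebra with a transferred structure $\varphi$, and let
$f\colon\g^\varphi\to(\h,d')$ be a filtered chain map to a weight-graded complex.
If $f_*(K^n_\varphi)=0$ and $\theta_k=E_k^{k,-1}(f)$ is injective for
$2\leqslant k\leqslant n+1$, then $A$ is gauge $n$-formal.
\end{theorem}

\begin{proof}
Lemma~\ref{no hbar} and Theorem~\ref{primitive} provide $\lambda\in\g_0$ with
$\kappa\equiv d^\varphi\lambda\pmod{\F^{n+2}}$. Proposition~\ref{integration}
provides $g\in G$ with $g\cdot\varphi\equiv\varphi^{(1)}\pmod{\F^{n+2}}$. By
Lemma~\ref{transport}\,(d), $g\cdot\varphi$ is an $\Omega\cC$-algebra structure,
and $g\cc p_\infty\colon A\rightsquigarrow(H,g\cdot\varphi)$ is the required
$\infty$-quasi-isomorphism.
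\end{proof}

Points (1) and (2) of the introduction are the cases $n=\infty$ and $n<\infty$.

\begin{remark}[Abstract dg Lie algebras]
The same proof gives the version for a weight-graded dg Lie algebra over a
$\mathbb Q$-algebra \cite[Theorem~1.13]{Emp26}. Section~\ref{sec1} applies with
$x\star y=\frac12[x,y]$, and the classical action of the gauge group
$(\g_0,\mathrm{BCH})$ has the properties listed in Lemma~\ref{transport}. The
recursion becomes $x+\eps Nx=\mathrm{BCH}(x,\eps\lambda)$, which expresses
$p\,x^{(p)}$ in terms of $\lambda$ and lower components of $x$.
\end{remark}

\section{The Kaledin criterion}\label{sec3}

Taking $f=\mathrm{id}$, we recover the results of \cite{Emp24,Emp25} listed as
(i) and (v) in the introduction.

\begin{corollary}[Completeness of Kaledin classes]
Let $1\leqslant n\leqslant\infty$ with $n!\in R^\times$. For an
$\Omega\cC$-algebra structure $\varphi$ on a graded module $H$, the following are
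equivalent:
\begin{enumerate}
\item $K^n_\varphi=0$;
\item $\kappa\equiv d^\varphi\lambda\pmod{\F^{n+2}}$ for some $\lambda\in\g_0$;
\item $g\cdot\varphi\equiv\varphi^{(1)}\pmod{\F^{n+2}}$ for some $g\in G$.
\end{enumerate}
Over a $\mathbb Q$-algebra, they hold for $n=\infty$ as soon as they hold for
every finite $n$.
\end{corollary}

\begin{proof}
Lemma~\ref{no hbar} with $f=\mathrm{id}$ shows that (1) implies (2). Conversely,
if (2) holds, then $\sum_p\lambda^{(p)}\hbar^{p-1}$ is a primitive of
$\partial_\hbar\Phi$ modulo $\hbar^n$. Proposition~\ref{integration} shows that
(2) implies (3). If (3) holds, set $\psi=g\cdot\varphi$ and $s=1+\eps$, and
define $\lambda$ by $g^{-1}\cc g_s=1+\eps\lambda$. By Lemma~\ref{transport},
\[
\varphi+\eps(\kappa-d^\varphi\lambda)=(1+\eps\lambda)\cdot\varphi_s
=g^{-1}\cdot\psi_s\equiv g^{-1}\cdot\psi=\varphi\pmod{\F^{n+2}},
\]
which is (2). The last assertion is Theorem~\ref{primitive} for $f=\mathrm{id}$
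and $n=\infty$.
\end{proof}

\begin{thebibliography}{Emp26}

\bibitem[AS16]{AS16}
M.~Abouzaid and I.~Smith, \emph{The symplectic arc algebra is formal},
Duke Math. J. \textbf{165} (2016). arXiv:1311.5535.

\bibitem[EGP07]{EGP07}
K.~Ebrahimi-Fard, J.~M.~Gracia-Bond\'ia and F.~Patras, \emph{A Lie theoretic
approach to renormalization}, Comm. Math. Phys. \textbf{276} (2007).
arXiv:hep-th/0609035.

\bibitem[Emp24]{Emp24}
C.~Emprin, \emph{Kaledin classes and formality criteria}, arXiv:2404.17529
(2024).

\bibitem[Emp25]{Emp25}
C.~Emprin, \emph{Obstruction sequences to homotopy equivalences},
arXiv:2509.17895 (2025).

\bibitem[Emp26]{Emp26}
C.~Emprin, \emph{Formality transmission}, arXiv:2610.39767 (2026).

\bibitem[HLV21]{HLV21}
E.~Hoffbeck, J.~Leray and B.~Vallette, \emph{Properadic homotopical calculus},
Int. Math. Res. Not. (2021). arXiv:1910.05027.

\bibitem[Kal07]{Kal07}
D.~Kaledin, \emph{Some remarks on formality in families}, Mosc. Math. J.
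\textbf{7} (2007). arXiv:math/0509699.

\bibitem[Lun10]{Lun10}
V.~A.~Lunts, \emph{Formality of DG algebras (after Kaledin)}, J. Algebra
\textbf{323} (2010). arXiv:0712.0996.

\bibitem[Man15]{Man15}
M.~Manetti, \emph{On some formality criteria for DG-Lie algebras}, J. Algebra
\textbf{438} (2015). Corrigenda in arXiv:1310.3048v3.

\bibitem[MR26]{MR26}
M.~Manetti and G.~Rossetti, \emph{Some examples of DG-Lie formality transfer},
arXiv:2601.19698 (2026).

\bibitem[MeR19]{MeR19}
V.~Melani and M.~Rubi\'o, \emph{Formality criteria for algebras over operads},
J. Algebra \textbf{529} (2019). arXiv:1712.09229.

\bibitem[MV09]{MV09}
S.~Merkulov and B.~Vallette, \emph{Deformation theory of representations of
prop(erad)s I}, J. Reine Angew. Math. \textbf{634} (2009).

\end{thebibliography}

\end{document}
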